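# Faber Operators in the Uniform Norm and Chord-arc Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a Jordan curve with interior $\Omega_i$. We determine when the Faber operator is an isomorphism of the disk algebra onto $A(\Omega_i)$. This happens if and only if the operator is bounded and $\Gamma$ is a quasicircle. It is also equivalent to a condition free of conformal maps: $\Gamma$ is chord-arc, and the logarithms of the difference quotients of its arclength parametrization are uniformly bounded in $BV+\widetilde{BV}$. In particular, if one side of a quasicircle is a Faber domain, then so is the other, and the curve is Ahlfors regular. Both conclusions fail for general rectifiable curves. This answers questions raised by Tumarkin in 1978.

## 1. Introduction and statement of the results

### 1.1. Introduction

Let $\Gamma\subset\mathbb C$ be a Jordan curve. We write $\Omega_i,\Omega_e$ for its two sides in the sphere, and $\mathbb D_i,\mathbb D_e$ for those of the unit circle $\mathbb T$. Fix conformal maps $\varphi_i:\mathbb D_i\to\Omega_i$ and $\varphi_e:\mathbb D_e\to\Omega_e$, with $\varphi_e(\infty)=\infty$. The algebra $A(\Omega)$ consists of the functions holomorphic in $\Omega$ and continuous on $\overline\Omega$. We identify them with their boundary values and write $\|\cdot\|$ for the uniform norm.

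The Faber operator transfers polynomial approximation from the disk to $\Omega_i$. For a polynomial $p$, it gives the unique polynomial $\mathcal F_ip$ such that
$$
\mathcal F_ip-p\circ\varphi_e^{-1}\quad\text{is holomorphic in }\Omega_e\text{ and vanishes at }\infty .
$$
Equivalently,
$$
\mathcal F_ip(z)=\frac1{2\pi i}\int_{|w|=2}\frac{p(w)\varphi_e'(w)}{\varphi_e(w)-z}\,dw,\qquad z\in\overline{\Omega_i}.\tag{1.1}
$$
Likewise, if $p$ is a polynomial in $1/w$, then $\mathcal F_ep$ is the polynomial in $1/(z-\varphi_i(0))$ for which $\mathcal F_ep-p\circ\varphi_i^{-1}$ is holomorphic in $\Omega_i$ and vanishes at $\varphi_i(0)$. Inversion about $\varphi_i(0)$ exchanges the two operators.

We call $\Omega_i$ a *Faber domain* if $\|\mathcal F_ip\|\le C\|p\|$, and an *inverse Faber domain* if $\|p\|\le C\|\mathcal F_ip\|$. The same terms apply to $\Omega_e$ and $\mathcal F_e$. By Walsh's approximation theorem, both inequalities hold exactly when $\mathcal F_i$ extends to an isomorphism of $A(\mathbb D_i)$ onto $A(\Omega_i)$. Since $\mathcal F_i$ preserves degrees, the errors of best polynomial approximation on the two domains then correspond up to constants. For which curves does this happen?

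Curves of bounded rotation bound Faber domains [9]. So do, more generally, curves of bounded secant variation, for which the variation of $\arg(\zeta-z)$ along $\Gamma$ is bounded uniformly in $z\in\Gamma$; see Gaier [7]. Anderson and Clunie [3] studied invertibility and proved it for curves of bounded rotation without cusps; see also [2]. To our knowledge, no necessary and sufficient condition has been available.

More is known in other norms. On the Dirichlet space, the Faber operator is an isomorphism exactly for quasicircles, by work of Çavuş, Shen, and Schippers and Staubach; see [12]. Liu [10] recently proved that a rectifiable quasicircle is chord-arc if its Faber operator is bounded on BMOA. Here a *quasicircle* is the image of $\mathbb T$ under a quasiconformal map of the plane. A rectifiable Jordan curve is *chord-arc* if the shorter arc between any two of its points has length at most a constant times their distance.

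### 1.2. Statement of main theorems

We write $X\lesssim Y$ when $X\le CY$, and $X\asymp Y$ when also $Y\lesssim X$. Constants may depend on the curve and its parametrization. They never depend on the base point $x$ or on the function being estimated.

A *parametrization* of $\Gamma$ is a positively oriented homeomorphism $\gamma:\mathbb R/2\pi\mathbb Z\to\Gamma$. It is *quasisymmetric* if $\gamma(t)=\Psi(e^{it})$ for a quasiconformal homeomorphism $\Psi$ of $\mathbb C$. For each $x$, choose a continuous branch of
$$
L_x(t)=\log\frac{\gamma(t)-\gamma(x)}{e^{it}-e^{ix}},\qquad x<t<x+2\pi .
$$
We say that $\gamma$ satisfies condition (V) if there are periodic complex functions $u_x,v_x$ such that
$$
L_x=u_x+\widetilde{v_x}\ \text{ a.e.},\qquad \sup_x\,(\operatorname{Var}u_x+\operatorname{Var}v_x)<\infty. \tag{V}
$$
The tilde denotes the conjugate function.

**Theorem 1.1.** *For a Jordan curve $\Gamma$, the following are equivalent.*

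*(a) $\mathcal F_i$ extends to an isomorphism of $A(\mathbb D_i)$ onto $A(\Omega_i)$.*

*(b) $\Gamma$ is a quasicircle and $\mathcal F_i$ is bounded.*

*(c) $\Gamma$ is chord-arc and its constant-speed parametrization satisfies (V).*

*They are also equivalent to the versions of (a) and (b) for $\mathcal F_e$.*

No rectifiability is assumed in (a) or (b).

In the 1978 collection *99 unsolved problems in linear and complex analysis*, Tumarkin [15] considered the class $K$ of domains whose Riemann map $\varphi$ carries Cauchy–Stieltjes integrals $f$ to Cauchy–Stieltjes integrals $(f\circ\varphi)\varphi'$. By duality and (1.1), one side of $\Gamma$ belongs to $K$ exactly when the other side is a Faber domain in our sense.

He asked whether the exterior of a curve must belong to $K$ when the interior does. He also asked how $K$ relates to the $L^p$-boundedness of the Cauchy singular integral. By David's theorem [6], the latter is equivalent to Ahlfors regularity, that is, $\operatorname{length}(\Gamma\cap B(z,r))\lesssim r$. For quasicircles, Theorem 1.1 gives the following answer.

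**Corollary 1.2.** *If one side of a quasicircle $\Gamma$ is a Faber domain, then so is the other, and $\Gamma$ is Ahlfors regular.*

In general the answer is negative.

**Theorem 1.3.** *There is a rectifiable Jordan curve, which is not Ahlfors regular, such that $\mathcal F_e$ is bounded and $\mathcal F_i$ is unbounded. Thus $\Omega_i\in K$ and $\Omega_e\notin K$.*

The main step toward Theorem 1.1 concerns arbitrary parametrizations. We shall apply it both to the Riemann map and to arclength.

**Theorem 1.4.** *Let $\gamma$ be a quasisymmetric parametrization of $\Gamma$ satisfying (V).*

*(1) The map $\gamma$ is absolutely continuous, and $\Gamma$ is chord-arc.*

*(2) If $f\in A(\Omega_i)$ or $f\in A(\Omega_e)$, then $f\circ\gamma$ has a continuous conjugate function, and $\|\widetilde{f\circ\gamma}\|\lesssim\|f\|$.*

The quasicircle condition comes from the lower bound alone.

**Proposition 1.5.** *If $\Omega_i$ is an inverse Faber domain, then $\Gamma$ is a quasicircle.*

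Section 2 fixes notation and lists the classical results that we use. Sections 3 and 4 prove the two parts of Theorem 1.4. In Section 5 we prove Proposition 1.5, pass to arclength, and deduce Theorem 1.1. The example is constructed in Section 6.

## 2. Notation and preliminary results

### 2.1. Logarithmic coordinates

For the facts on quasiconformal maps used here, see [1] and [4, Chapter 3]. Let $\gamma(t)=\Psi(e^{it})$ be quasisymmetric. For a parameter interval $J$, put
$$
d(J)=\operatorname{diam}\gamma(J),\qquad D(J)=d(J)/|J|.
$$
There is $c>0$ such that, for $J\subset I$ and $|t-x|\le\pi$,
$$
\Big(\frac{|J|}{|I|}\Big)^{1/c}\lesssim\frac{d(J)}{d(I)}\lesssim\Big(\frac{|J|}{|I|}\Big)^{c},\qquad |\gamma(t)-\gamma(x)|\asymp d([x,t]).\tag{2.1}
$$

Given a base point $x$, set
$$
\Lambda_\pm(s)=\log\big(\gamma(x\pm e^s)-\gamma(x)\big),\qquad s\le0 .
$$
The map $w\mapsto\Psi(e^{i(x+w)})-\gamma(x)$ is a quasiconformal embedding of $\{|w|<\pi\}$ fixing $0$. It lifts under the exponential to a quasiconformal embedding $\Lambda$ of $\{\operatorname{Re}s<\log\pi\}$, with $\Lambda(s+2\pi i)=\Lambda(s)+2\pi i$. The functions $\Lambda_\pm$ are its restrictions to $\operatorname{Im}s=0$ and $\operatorname{Im}s=\pi$.

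Quasiconformal embeddings are uniformly quasisymmetric on compact subsets. Hence, for intervals $J\subset(-\infty,0]$ with $|J|\le1$,
$$
\operatorname{diam}\Lambda_\pm(J)\lesssim\inf_{z\in\mathbb C}\frac1{|J|}\int_J|\Lambda_\pm-z|\,ds\lesssim1.\tag{2.2}
$$
The first inequality holds because the images of the outer thirds of $J$ are at distance $\gtrsim\operatorname{diam}\Lambda_\pm(J)$. The second follows by comparison with the period $2\pi i$. That comparison also shows that $\Lambda$ grows at most linearly along horizontal half-strips.

Finally, (2.1) gives a constant $T$ such that
$$
\operatorname{Re}\Lambda_\pm(s)-\operatorname{Re}\Lambda_\pm(s-T)\ge1,\qquad s\le0.\tag{2.3}
$$

### 2.2. A local Hilbert transform

Fix a smooth, real, even function $\chi$, supported in $[-1,1]$ and equal to $1$ near $0$. Define
$$
Hg(s)=\operatorname{p.v.}\int\frac{\chi(s-u)}{s-u}\,g(u)\,du .
$$
Then
$$
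Hg=(k*g)',\qquad k(s)=-\int_{|s|}^\infty\frac{\chi(u)}u\,du,\qquad k\in L^1\cap L^2.\tag{2.4}
$$
If $m$ is Lipschitz, the commutator of $H$ with $m$ has a bounded kernel supported in $|s-u|\le1$. Thus
$$
\|mHg-H(mg)\|_1\lesssim\|m'\|_\infty\|g\|_1.\tag{2.5}
$$

We write $\mathcal M$ for the uncentered maximal operator and $H_*$ for the maximal truncation of $H$. We use the following standard results [14].

- The operators $\mathcal M$ and $H_*$ are bounded on $L^2$ and of weak type $(1,1)$ on measures.
- The area function associated with a smooth compactly supported kernel of mean zero is bounded on $L^2$ and of weak type $(1,1)$.
- If $\nu$ is a Carleson measure, then $\iint|G|^2d\nu\lesssim\int(NG)^2$, where $N$ is the nontangential maximal function.

In Sections 3–5, a statement such as $b\in L^1$ about a function of $s$ includes a norm bound independent of $x$. The domain is $(-\infty,0)$ unless another is indicated.

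### 2.3. Holomorphic functions on chord-arc domains

Let $\Gamma$ be chord-arc, let $\Omega$ be either side, and put $\delta(z)=\operatorname{dist}(z,\Gamma)$. The area integral theorem of Jerison and Kenig [8] (see also [5]) gives
$$
\iint_\Omega|F'|^2\delta\,dA\lesssim\int_\Gamma|F|^2|dz|,\qquad F\in A(\Omega).
$$
Let $\zeta\in\Gamma$ and $r\lesssim\operatorname{diam}\Gamma$. Choose $z_0$ on the other side with $|z_0-\zeta|\asymp\delta(z_0)\asymp r$. Taking $F=f/(z-z_0)$, we obtain
$$
\iint_{\Omega\cap B(\zeta,r)}|f'|^2\delta\,dA\lesssim r\|f\|^2,\qquad f\in A(\Omega).\tag{2.6}
$$

Let $X(\Gamma)=A(\Omega_i)+A(\Omega_e)$, with norm $\inf(\|f_i\|+\|f_e\|)$ over all decompositions $f=f_i+f_e$. Since $\Gamma$ is rectifiable, Morera's theorem shows that the decomposition is unique up to constants. By the Plemelj–Privalov theorem on chord-arc curves [11], every Lipschitz function belongs to $X(\Gamma)$, and its Cauchy integral gives the decomposition.

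The space $X(\mathbb T)$ consists of the continuous functions $F$ with continuous conjugate, and its norm is comparable to $\|F\|+\|\widetilde F\|$. We identify functions on $\mathbb T$ with periodic functions.

## 3. The chord-arc condition: Theorem 1.4 (1)

In this section $\gamma$ is quasisymmetric and satisfies (V).

### 3.1. A summable weak-type estimate

**Lemma 3.1.** *For every $x$, there are measures $\mu_\pm,\nu_\pm$ of total variation $\lesssim1$, and a function $a$ on $\mathbb R$ with*
$$
\|a\|_\infty+\|a'\|_\infty+\|a'\|_1\lesssim1,\tag{3.1}
$$
*such that $\Lambda_\pm'=a+\nu_\pm+H\mu_\pm$ as distributions on $(-\infty,0)$. The function $a$ is the same for both signs.*

*Proof.* By (V), the derivative of $\log(\gamma(x+t)-\gamma(x))$ on $0<|t|<1$ has the form
$$
\frac1t+\nu+\operatorname{p.v.}\int\frac{d\mu(u)}{t-u},
$$
where $\mu,\nu$ are measures on $[-\pi,\pi]$ of total variation $\lesssim1$. Here we have absorbed in $\nu$ the bounded difference between the periodic and nonperiodic kernels.

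Substitute $t=\pm e^s$, so that $d/ds=t\,d/dt$. Put $v=s-\log|u|$ and $\theta(v)=(1+e^{-v})^{-1}$. The kernel $t/(t-u)$ equals $\theta(v)$ if $tu\le0$, and $(1-e^{-v})^{-1}$ if $tu>0$. Moreover,
$$
\frac1{1-e^{-v}}-\theta(v)-\frac{\chi(v)}v\in L^1(\mathbb R).
$$
The assertion follows with $a(s)=1+\int\theta(s-\log|u|)\,d\mu(u)$. The measures $\mu_\pm$ are the images under $\log|u|$ of the restrictions of $\mu$ to the two half-lines. ∎

Define
$$
m_\pm(s)=\sup\big\{\operatorname{diam}\Lambda_\pm(J)/|J|:\ s\in J\subset(-\infty,0],\ |J|\le1\big\}.
$$

**Lemma 3.2.** *There is a constant $C_0$ with the following property. For every $x$, there are numbers $\epsilon_j\ge0$, $j\le-1$, with $\sum\epsilon_j\lesssim1$ and*
$$
|\{s\in[j,j+1]:m_\pm(s)>\tau\}|\le\epsilon_j/\tau,\qquad\tau\ge C_0 .
$$

*Proof.* We omit the sign. By (2.2) and duality,
$$
\operatorname{diam}\Lambda(J)/|J|\lesssim\sup_\phi|\langle\Lambda',\phi\rangle|,
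$$
where $\phi$ is smooth, supported in the interior of $J$, and $|\phi'|\le|J|^{-2}$.

Let $s\in J$. Then $H\phi=O(1/|J|)$ on $3J$. Outside $3J$,
$$
H\phi(u)=\frac{\chi(u-s)}{u-s}\int\phi+O\Big(\frac{|J|}{|u-s|^2}\Big).
$$
Lemma 3.1 therefore gives
$$
m(s)\lesssim1+\mathcal M\nu(s)+\mathcal M\mu(s)+H_*\mu(s).
$$
For $s\in[j,j+1]$, only the restrictions of $\mu$ and $\nu$ to $[j-2,j+3]$ enter the pairing. The weak-type inequalities give the lemma with $\epsilon_j=C(|\mu|+|\nu|)([j-2,j+3])$, summed over both signs. ∎

We translate this back to the variable $t$. For $j\le-2$, put
$$
W_j=\{t:e^j\le|t-x|<e^{j+1}\},\qquad D_j=D([x,x+e^j]).
$$
If $t=x\pm e^s\in W_j$ lies in an interval $J$ with $|J|\le e^j/2$, then $D(J)\lesssim D_j\,m_\pm(s)$. Hence there is $C_1$ such that, for $\tau\ge C_1D_j$,
$$
\tau\,\Big|W_j\cap\bigcup\{J:|J|\le e^j/2,\ D(J)>\tau\}\Big|\lesssim\epsilon_j\,e^jD_j.\tag{3.2}
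$$

Every interval $I$ with $|I|\le1/100$ lies in some $W_j$ with $2|I|\le e^j<2e|I|$, for a suitable $x$. Thus
$$
\tau\,\Big|\bigcup\{J\subset I:D(J)>\tau\}\Big|\lesssim d(I),\qquad\tau>0.\tag{3.3}
$$
For $\tau<C_1D_j$, this inequality is trivial.

### 3.2. Proof of Theorem 1.4 (1)

Estimate (3.3) bounds the total diameter of one generation of stopping arcs. The summability in (3.2) lets us make that bound small.

Fix $I$ with $|I|\le1/100$. All the estimates above are invariant under dilations of $\gamma$, so we may assume $D(I)=1$. We choose a small $\rho$, a large $B$, and a large integer $n$, in this order and independently of $I$.

Let $\mathcal J_k$ be the family of maximal dyadic subintervals $J$ of $I$ with $D(J)>B^k$. These satisfy $D(J)\le2B^k$. By (3.3),
$$
\sum_{J\in\mathcal J_k}d(J)\lesssim d(I),\qquad k\ge1.\tag{3.4}
$$
We claim that
$$
\sum_{J\in\mathcal J_n}d(J)\le\tfrac12d(I).\tag{3.5}
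$$
Suppose not. Let $\omega$ be $B^n$ times Lebesgue measure on $\bigcup\mathcal J_n$. Then $\omega(I)\ge d(I)/4$. For $1\le k<n$, put
$$
\Pi_k=\bigcup_{L\in\mathcal J_k}\{(x,t)\in L\times L:|x-t|\ge\rho|L|\},\qquad
\mathcal E_k=\iint_{\Pi_k}\frac{d\omega(x)\,d\omega(t)}{|\gamma(x)-\gamma(t)|}.
$$

**Step 1. An upper bound for the energies.** On $\Pi_k$, the quotient $|\gamma(x)-\gamma(t)|/|x-t|$ is within a factor $C(\rho)$ of $B^k$, by (2.1). If $B$ is large in terms of $\rho$, we therefore have the following.

- The sets $\Pi_k$ are pairwise disjoint.
- If $(x,t)\in\Pi_k$ and $t\in W_j$, then $B^n\ge C_1D_j$.
- If $J\in\mathcal J_n$ lies in $L\in\mathcal J_k$, then $|J|/|L|\le D(L)/D(J)\le2/B\le\rho/10$.

In particular, if $(x,t)\in\Pi_k$ and $t\in W_j\cap J$ with $J\in\mathcal J_n$, then $|J|\le|x-t|/10\le e^j/2$. Also $|\gamma(x)-\gamma(t)|\asymp e^jD_j$ on $W_j$. For each $x$, apply (3.2) with $\tau=B^n$ and sum over $j$. Integration in $x$ gives
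$$
\sum_{k<n}\mathcal E_k\lesssim\omega(I).\tag{3.6}
$$

**Step 2. A lower bound.** Let $x\in L\in\mathcal J_k$. Apply (3.3) to $L\cap[x-2\rho|L|,x+2\rho|L|]$. Together with (2.1), this gives
$$
\omega(\{t\in L:|t-x|<\rho|L|\})\lesssim\rho^cd(L).
$$
The intervals of $\mathcal J_k$ carry $\omega$. By the Cauchy–Schwarz inequality and (3.4),
$$
\mathcal E_k\ge\sum_{L\in\mathcal J_k}\omega(L)\Big(\frac{\omega(L)}{d(L)}-C\rho^c\Big)
\ge\omega(I)\Big(\frac{\omega(I)}{\sum_Ld(L)}-C\rho^c\Big)\gtrsim\omega(I),
$$
provided $\rho$ is small. For large $n$ this contradicts (3.6), and (3.5) follows.

**Step 3. Iteration.** Repeat the selection inside each interval of $\mathcal J_n$, with its own normalization, and continue indefinitely. Let $\mathcal G$ consist of $I$ and all the selected intervals. By (3.5), $\sum_{L\in\mathcal G}d(L)\le2d(I)$.

If $J\subset I$ is dyadic and $L$ is the smallest member of $\mathcal G$ containing it, then $D(J)\le B^nD(L)$. Therefore
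$$
d(J)\le\int_J\Theta,\qquad\Theta=B^n\sum_{L\in\mathcal G}D(L)\mathbf 1_L,\qquad\int_I\Theta\le2B^nd(I).
$$
Thus $\gamma$ is absolutely continuous, and $\operatorname{length}\gamma(I)\lesssim d(I)$. By (2.1), $\Gamma$ is chord-arc. ∎

### 3.3. From measures to square-integrable functions

Call a parametrization *tame* if it is quasisymmetric and absolutely continuous, its image is chord-arc, and for every $x$ the functions $\alpha_\pm=\Lambda_\pm'$ satisfy
$$
\alpha_\pm=a+b_\pm+Hg_\pm,\qquad b_\pm\in L^1,\quad g_\pm\in L^1\cap L^2(\mathbb R).\tag{3.7}
$$
Here $a$ must satisfy (3.1) and $\operatorname{Re}a\gtrsim1$, and must be the same for both signs. By moving a compactly supported $L^2$ term into $b_\pm$, we can always assume that $g_\pm$ vanishes on $(-3,\infty)$.

**Lemma 3.3.** *A quasisymmetric parametrization satisfying (V) is tame.*

*Proof.* We omit the sign. The chord-arc property gives $\int_J|\alpha|\lesssim\operatorname{diam}\Lambda(J)$ for $|J|\le1$.

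Among the half-open dyadic intervals in $(-\infty,0)$ of length at most $1$, select the maximal ones with
$$
\int_J|\alpha|+|\mu|(J)>C_2|J|.
$$
If $C_2$ is large, each selected interval either lies in $\{m>C_0\}$ or satisfies $|\mu|(J)>|J|$. By Lemma 3.2, their total length is $\lesssim1$. Each also satisfies $\int_J|\alpha|+|\mu|(J)\lesssim|J|$. This follows from maximality, or from (2.2) when $|J|=1$.

Off the selected intervals, $|\alpha|\le C_2$ a.e., and $\mu$ has a density bounded by $C_2$. Let $g$ equal this density there, let $g=\mu(J)/|J|$ on each selected $J$, and let $g=0$ on $[0,\infty)$. Then $g\in L^1\cap L^\infty$.

Put $O=(-2,0)\cup\bigcup3J$. Each of $\alpha$, $a$ and $Hg$ is in $L^1(O\cap(-\infty,0))$. Mollifying the identity of Lemma 3.1 and passing to the limit gives, a.e. off $O$,
$$
\alpha-a-Hg=\frac{d\nu}{ds}+H(\mu-g).
$$
The measure $\mu-g$ has mass zero on each selected $J$. The usual Calderón–Zygmund estimate shows that the right side is integrable off $O$. This proves (3.7).

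It remains to arrange $\operatorname{Re}a\gtrsim1$. Integrate (3.7) over $[s-T,s]$. By (2.3), (2.4) and (3.1), we get $1\le T\operatorname{Re}a(s)+r(s)$ with $r\in L^1$. Replacing $\operatorname{Re}a$ by $\max(\operatorname{Re}a,1/T)$ therefore changes $b_\pm$ by an $L^1$ function and preserves (3.1). ∎

## 4. Conjugate functions: Theorem 1.4 (2)

By Lemma 3.3, it suffices to prove the following.

**Proposition 4.1.** *If $\gamma$ is tame, then $f\mapsto f\circ\gamma$ is bounded from $X(\Gamma)$ to $X(\mathbb T)$.*

The proof combines a sawtooth region, as in the classical theory of the area integral [14], with an extension of the type used by Beurling and Ahlfors and by Semmes [13].

*Proof.* Let $f\in A(\Omega)$, where $\Omega$ is either side, with $\|f\|\le1$. By density, we may assume that $f$ is holomorphic near $\overline\Omega$. Then $f\circ\gamma$ is Hölder continuous, and we need only bound its conjugate function at each $x$.

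Subtract a constant so that $f(\gamma(x))=0$. The functions $E_\pm(s)=f(\gamma(x\pm e^s))$ are bounded by $2$ and decay exponentially at $-\infty$. We have
$$
\widetilde{f\circ\gamma}(x)=-\frac1\pi\int_{-\infty}^0(E_+-E_-)\,ds+O(1).
$$
By (3.7) and (2.5), the function $1-\alpha_\pm/a+H(g_\pm/a)$ is in $L^1$. It therefore suffices to prove
$$
\Big|\int_{-\infty}^0\frac{E_+\alpha_+-E_-\alpha_-}{a}\,ds\Big|\lesssim1\tag{4.1}
$$
and
$$
\Big|\int_{-\infty}^0E_\pm\,Hg\,ds\Big|\lesssim1\tag{4.2}
$$
for every $g\in L^1\cap L^2$ vanishing on $(-3,\infty)$.

**Step 1. Proof of (4.1).** Put
$$
\Phi(s)=\int_{-\infty}^s(E_+\alpha_+-E_-\alpha_-)\,du=\int_{\gamma([x-e^s,\,x+e^s])}\frac{f(z)\,dz}{z-\gamma(x)}.
$$
Let $r=|\gamma(x+e^s)-\gamma(x)|$ and $\psi(z)=\chi(|z-\gamma(x)|/r)$. On $\Gamma$, the function $\psi$ differs from the indicator of this arc only where $|z-\gamma(x)|\asymp r$. That set has length $\lesssim r$. Green's formula on $\Omega$ now gives
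$$
|\Phi(s)|\lesssim1+\iint_\Omega\frac{|f\,\bar\partial\psi|}{|z-\gamma(x)|}\,dA\lesssim1 .
$$
Since $1/a$ is bounded and has bounded variation, integration by parts proves (4.1).

For (4.2), we omit the sign and write $\zeta(s)=\gamma(x)+e^{\Lambda(s)}$. We assume that $\Omega$ lies to the left of this oriented arc. In the other case, replace $iy$ by $-iy$ throughout.

**Step 2. An almost holomorphic extension of $\Lambda$.** Let $P$ be smooth, even and supported in $[-1,1]$, with $\int P=1$. Write $P_y(u)=y^{-1}P(u/y)$. For $s<-1$ and $0<y\le y_0<1$, define
$$
\Lambda^*(s,y)=P_y*\Lambda(s)+iy\,P_y*\alpha(s),\qquad Z(s,y)=\gamma(x)+e^{\Lambda^*(s,y)}.
$$
With $\bar\partial=(\partial_s+i\partial_y)/2$, direct differentiation gives
$$
\bar\partial\Lambda^*=Q_y*\alpha,\qquad 2Q=iP'-iuP+(uP)',\qquad\int Q=0 .
$$

Let $\beta=(\alpha-a)\mathbf 1_{(-\infty,0)}$, so that $\beta\in L^1+L^2$. Put
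$$
U(t)=\mathcal M\beta(t)+\Big(\iint_{|s-t|<y}|Q_y*\beta(s)|^2\frac{ds\,dy}{y^2}\Big)^{1/2}.
$$
Apply the weak $(1,1)$ bounds to the $L^1$ part of $\beta$ and the $L^2$ bounds to the rest. This gives $\int_{\mathbb R}\min(U,1)^2\lesssim1$.

The small constants $\eta$ and $y_0$ will be fixed in Step 3. Set
$$
O_0=\{U>\eta\},\qquad O=\{\mathcal M\mathbf 1_{O_0}>1/4\},\qquad h(s)=\operatorname{dist}(s,\mathbb R\setminus O),
$$
$$
\Sigma=\{(s,y):s<-1,\ h(s)<y\le y_0\}.
$$
Then $|O|\lesssim\eta^{-2}$. If $(s,y)\in\Sigma$, at least three quarters of $(s-y,s+y)$ lies outside $O_0$. By Fubini's theorem,
$$
\iint_\Sigma|Q_y*\beta|^2\frac{ds\,dy}y\lesssim\int_{\mathbb R\setminus O_0}U^2\lesssim1 .
$$
Also $|Q_y*a(s)|^2\lesssim y\int_{s-y}^{s+y}|a'|$, by (3.1). Hence
$$
\iint_\Sigma|\bar\partial\Lambda^*|^2\frac{ds\,dy}y\lesssim1.\tag{4.3}
$$

**Step 3. The map $Z$ sends $\Sigma$ into $\Omega$.** Fix $(s,y)\in\Sigma$. We have $\mathcal M\beta\le\eta$ somewhere in $(s-y,s+y)$. For $1\le R<1/y_0$, it follows that
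$$
\int_{s-Ry}^{s+Ry}|\alpha(u)-a(s)|\,du\lesssim(\eta R+y_0R^2)\,y .
$$
Consider the similarity $S(z)=(z-\zeta(s))/(y\,a(s)e^{\Lambda(s)})$. Given $R$, we can take $\eta$ and $y_0$ so small that
$$
\Big|S(\zeta(u))-\frac{u-s}y\Big|\le\frac1{10}\quad(|u-s|\le Ry),\qquad|S(Z(s,y))-i|\le\frac1{10}.
$$
In particular, $|S(\zeta(s+y))|\ge9/10$. By (2.1), if $R$ is a sufficiently large constant, the rest of $S(\Gamma)$ lies outside $\{|z|\le10\}$. We fix $R$ in this way, and then $\eta$ and $y_0$.

Thus only one subarc of $S(\Gamma)$ meets this disk. It crosses from left to right within the strip $|\operatorname{Im}z|\le1/10$. The winding number of the curve about $S(Z)$ therefore exceeds that about $-i$ by one, so $Z$ lies on its left side. We conclude that
$$
Z(s,y)\in\Omega,\qquad\delta(Z(s,y))\asymp|Z(s,y)-\zeta(s)|\asymp|\zeta(s+y)-\zeta(s)|\asymp y|e^{\Lambda(s)}|.\tag{4.4}
$$

**Step 4. A Carleson measure.** On $\Sigma$, put $E^*=f\circ Z$ and $V=|f'(Z)e^{\Lambda^*}|$. Then $|E^*|\le2$ and $|\bar\partial E^*|=V|\bar\partial\Lambda^*|$. We claim that $V^2y\,\mathbf 1_\Sigma\,ds\,dy$ is a Carleson measure.

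It suffices to consider an interval $I$ with $|I|\le y_0$ for which $\Sigma_I=\Sigma\cap(I\times(0,|I|])$ is nonempty. By (2.2), $|e^\Lambda|$ is comparable on $I$ to a number $r$. Since $\mathcal M\beta\le\eta$ somewhere in $3I$, we have $\int_I|\alpha|\lesssim|I|$. By (4.4), the disks $B(Z,\delta(Z)/2)$ with $(s,y)\in\Sigma_I$ all lie in one disk $\Delta$, centered on $\Gamma$, of radius $\lesssim r|I|$.

The mean value inequality gives
$$
V(s,y)^2\lesssim y^{-2}\iint_{B(Z,\delta(Z)/2)}|f'|^2\,dA .
$$
If a fixed point $z$ belongs to $B(Z,\delta(Z)/2)$, then $y\asymp\delta(z)/r$ and $|\zeta(s)-z|\lesssim|\zeta(s+y)-\zeta(s)|$. By (2.1), the admissible values of $s$ lie in an interval of length $\lesssim\delta(z)/r$. Fubini's theorem and (2.6) now give
$$
\iint_{\Sigma_I}V^2y\,ds\,dy\lesssim\frac1r\iint_{\Omega\cap\Delta}|f'|^2\delta\,dA\lesssim|I|,
$$
as claimed.

**Step 5. Proof of (4.2).** For $0<y\le y_0$, put
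$$
G(s,y)=\int\frac{\chi(s-u)\,g(u)}{s+iy-u}\,du .
$$
This function vanishes for $s>-2$. We have $NG\in L^2(\mathbb R)$, and $G(\cdot,y)\to Hg-\pi ig$ in $L^2$ as $y\to0$. Since $\chi'$ vanishes near $0$ and $g\in L^1$,
$$
\iint_{0<y<y_0}|\bar\partial G|\,ds\,dy+\int|G(s,y_0)|\,ds\lesssim1 .
$$
By Step 4 and (4.3),
$$
\iint_\Sigma|G\,\bar\partial E^*|\le\Big(\iint_\Sigma|G|^2V^2y\Big)^{1/2}\Big(\iint_\Sigma\frac{|\bar\partial\Lambda^*|^2}y\Big)^{1/2}\lesssim1 .
$$

Apply Green's formula to $GE^*$ on $\{s<-1,\ h(s)+\varepsilon<y<y_0\}$. There is no contribution from $s=-\infty$, because $E^*$ decays exponentially. The area integral and the integral over the top boundary are $O(1)$. The part of the lower boundary above $O$ contributes at most
$$
C\int_ONG\lesssim|O|^{1/2}\|NG\|_2\lesssim1 .
$$
Since $h'=0$ a.e. off $O$, we obtain
$$
\Big|\int_{(-\infty,-1)\setminus O}G(s,\varepsilon)E^*(s,\varepsilon)\,ds\Big|\lesssim1 .
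$$
Letting $\varepsilon\to0$ bounds the integral of $E\,(Hg-\pi ig)$ over the complement of $O$. Finally, $\int|g|\lesssim1$ and $\int_O|Hg|\lesssim1$. This proves (4.2). ∎

## 5. Invertibility: Proposition 1.5 and Theorem 1.1

### 5.1. Proof of Proposition 1.5

Every polynomial $f$ equals $\mathcal F_ip$, where $p$ is the analytic projection of $f\circ\varphi_e$. By hypothesis and density, $f\mapsto f\circ\varphi_e$ is bounded from $A(\Omega_i)$ to $X(\mathbb T)$.

Use Cayley maps to transfer the welding $\varphi_i^{-1}\circ\varphi_e$ to an increasing homeomorphism $h$ of $\mathbb R$. If $E$ belongs to the disk algebra of the upper half-plane, then the harmonic conjugate of the Poisson integral of $\operatorname{Re}E\circ h$ has oscillation $\lesssim\|E\|$.

Given $x\in\mathbb R$ and $r>0$, take $E(\tau)=r/(\tau-h(x)+ir)$. Then $\|E\|=1$, and
$$
u(t)=\operatorname{Re}E(h(t))=\frac{r\,(h(t)-h(x))}{(h(t)-h(x))^2+r^2}
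$$
has the sign of $t-x$. Comparing the values of the harmonic conjugate at $x+i\varepsilon$ and $x+i/\varepsilon$ gives
$$
\int u(t)(t-x)\Big(\frac1{(t-x)^2+\varepsilon^2}-\frac1{(t-x)^2+\varepsilon^{-2}}\Big)dt\lesssim1 .
$$
By monotone convergence, $\int|u(t)|\,|t-x|^{-1}dt\lesssim1$. But $|u|\ge2/5$ where $r\le|h(t)-h(x)|\le2r$. With $y=h(x)$, it follows that
$$
|h^{-1}(y\pm2r)-h^{-1}(y)|\lesssim|h^{-1}(y\pm r)-h^{-1}(y)| .
$$
Thus adjacent intervals of equal length have preimages of comparable length, and the welding is quasisymmetric. A Jordan curve with quasisymmetric welding is a quasicircle [1]. ∎

### 5.2. The Riemann map

**Lemma 5.1.** *If $\Gamma$ is a quasicircle and $\mathcal F_i$ is bounded, then $\gamma(t)=\varphi_e(e^{it})$ is quasisymmetric and satisfies (V).*

*Proof.* The map $\varphi_e$ extends quasiconformally to the plane. For $\xi=e^{ix}$, write
$$
L(w)=\log\frac{\varphi_e(w)-\varphi_e(\xi)}{w-\xi}=\sum_{n\ge0}c_nw^{-n},\qquad|w|>1 .
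$$
By Section 2.1, $L$ grows at most logarithmically at $\xi$. Hence this series is also the Fourier series of its boundary function $L_x$.

By (1.1), the bounded functional $p\mapsto\mathcal F_ip(\varphi_e(\xi))-p(\xi)$ takes the value $-nc_n$ on $w^n$. The Hahn–Banach theorem gives a measure $\mu$ with $\|\mu\|\lesssim1$ and $\widehat\mu(-n)=-inc_n$ for $n\ge0$. Let $u$ be a periodic primitive of $\mu$. Then $L_x$ differs from $(u-i\widetilde u)/2$ by a constant. ∎

### 5.3. Passage to arclength

Let $\Gamma$ be chord-arc. After a dilation, its length is $2\pi$. Let $\lambda$ be its arclength parametrization. It is bi-Lipschitz, and hence quasisymmetric.

**Lemma 5.2.** *If $\gamma=\lambda\circ\sigma$ is tame, then $t\mapsto e^{i\sigma(t)}$ is a tame parametrization of $\mathbb T$.*

*Proof.* This map is quasisymmetric and absolutely continuous, so we need only verify (3.7). Fix $x$ and a sign, and let $\Lambda,\alpha,a,b,g$ refer to $\gamma$. Put
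$$
\ell(s)=|\sigma(x\pm e^s)-\sigma(x)|,\qquad q=\ell\,e^{-\operatorname{Re}\Lambda}.
$$
Thus $q$ is the ratio of arc to chord, and $q\asymp1$. We have
$$
\ell'/\ell=|\alpha|/q,\qquad q'=|\alpha|-q\operatorname{Re}\alpha .
$$
The derivative of $\log(e^{i\sigma(x\pm e^s)}-e^{i\sigma(x)})$ is $\ell'/\ell+O(\ell')$, and $\ell'\in L^1$. It therefore suffices to decompose $|\alpha|/q$.

Since $|a|\asymp1$,
$$
|\alpha|=|a|+\operatorname{Re}(\bar aHg)/|a|+O(|b|+|Hg|^2).
$$
By (2.5), this gives $|\alpha|=|a|+b_1+Hg_1$, with $b_1\in L^1$ and $g_1\in L^1\cap L^2$. Put
$$
q_0=|a|/\operatorname{Re}a,\qquad v=k*g_1-q\,(k*\operatorname{Re}g),\qquad r=q-q_0-v .
$$
By (2.4), both convolutions, and hence $v$, belong to $L^1\cap L^\infty$. The equation for $q'$ becomes
$$
r'+r\operatorname{Re}a=b_1-q\operatorname{Re}b-q_0'-v\operatorname{Re}a+q'\,(k*\operatorname{Re}g).
$$
The right side is in $L^1$, because $|q'|\lesssim1+|b|+|Hg|$. The function $r$ is bounded and $\operatorname{Re}a\gtrsim1$. Solving the equation from $-\infty$ therefore gives $r\in L^1$.

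Thus $q-q_0\in L^1\cap L^\infty$, and so $(q-q_0)\alpha\in L^1$. Using (2.5) once more, we obtain
$$
|\alpha|/q=\operatorname{Re}a+b_2+H(g_1/q_0),\qquad b_2\in L^1 .
$$
The leading term $\operatorname{Re}a$ is the same for both signs and has the required properties. ∎

**Lemma 5.3.** *The parametrization $\lambda$ satisfies (V) if and only if $F\mapsto F\circ\lambda^{-1}$ is bounded from $X(\mathbb T)$ to $X(\Gamma)$.*

*Proof.* Let $F$ be a trigonometric polynomial. The exterior boundary value of the Cauchy integral of $F\circ\lambda^{-1}$ is
$$
C_\Gamma F(x)=\frac1{2\pi i}\int_x^{x+2\pi}\frac{F(t)-F(x)}{\lambda(t)-\lambda(x)}\,\lambda'(t)\,dt .
$$
By Section 2.3, $\|F\circ\lambda^{-1}\|_{X(\Gamma)}\asymp\|F\|+\|C_\Gamma F\|$. Subtract the corresponding formula for $\mathbb T$ and integrate by parts. Since $L_x$ grows at most logarithmically at the endpoints,
$$
C_\Gamma F(x)-C_{\mathbb T}F(x)=-\frac1{2\pi i}\int_x^{x+2\pi}F'L_x\,dt .
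$$
Trigonometric polynomials are dense in $X(\mathbb T)$. Boundedness is therefore equivalent to
$$
\sup_x\Big|\int F'L_x\,dt\Big|\lesssim\|F\|+\|\widetilde F\| .
$$
By the Hahn–Banach theorem, this holds exactly when $L_x'=\mu_1+\widetilde{\mu_2}$ for measures of uniformly bounded variation. We may take both measures to have mass zero. Passing to primitives gives (V). ∎

### 5.4. Proof of Theorem 1.1

**(a) implies (b).** This is Proposition 1.5.

**(b) implies (a).** By Lemma 5.1, Theorem 1.4 applies to $\gamma(t)=\varphi_e(e^{it})$. A polynomial $p$ is the analytic projection of $(\mathcal F_ip)\circ\gamma$. Hence
$$
\|p\|\lesssim\|(\mathcal F_ip)\circ\gamma\|_{X(\mathbb T)}\lesssim\|\mathcal F_ip\| .
$$

**(b) implies (c).** By Lemmas 5.1 and 3.3, $\Gamma$ is chord-arc and the same $\gamma$ is tame. The map $F\mapsto F\circ\gamma^{-1}$ is bounded from $X(\mathbb T)$ to $X(\Gamma)$. Indeed, it sends $A(\mathbb D_e)$ isometrically onto $A(\Omega_e)$, and it sends a polynomial $p$ to $\mathcal F_ip$ plus an element of $A(\Omega_e)$.

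Write $\gamma=\lambda\circ\sigma$. By Lemma 5.2 and Proposition 4.1, $F\mapsto F\circ\sigma$ is bounded on $X(\mathbb T)$. Since $F\circ\lambda^{-1}=(F\circ\sigma)\circ\gamma^{-1}$, Lemma 5.3 gives (c).

**(c) implies (b), for both operators.** By Theorem 1.4 and Lemma 5.3, $f\mapsto f\circ\lambda$ is an isomorphism of $X(\Gamma)$ onto $X(\mathbb T)$. Complex conjugation is bounded on $X(\mathbb T)$, and hence on $X(\Gamma)$.

If $p$ is a polynomial, then on $\Gamma$ the complex conjugate of $p\circ\varphi_e^{-1}$ belongs to $A(\Omega_e)$. Thus $\|p\circ\varphi_e^{-1}\|_{X(\Gamma)}\lesssim\|p\|$. By uniqueness of the decomposition, $p\circ\varphi_e^{-1}-\mathcal F_ip$ has oscillation $\lesssim\|p\|$ on $\overline{\Omega_e}$. It vanishes at $\infty$, so $\|\mathcal F_ip\|\lesssim\|p\|$. The same argument, with the sides exchanged, bounds $\mathcal F_e$.

Finally, apply these implications to the inverted curve. They show that (a) and (b) for $\mathcal F_e$ are equivalent, and that they imply (b) for $\mathcal F_i$. This completes the proof, and Corollary 1.2 follows. ∎

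## 6. A one-sided Faber curve: Theorem 1.3

Consider the closed rectangles
$$
R_1=[-1,0]\times[0,1],\qquad R_k=[0,k^{-2}]\times[2^{-k},\,2^{-k}+4^{-k}]\quad(k\ge2).
$$
Let $\Omega_i$ be the interior of their union. It is a comb whose teeth are much thinner than its gaps. Its boundary $\Gamma$ is a rectifiable Jordan curve. The disk $B(0,2n^{-2})$ contains $\gtrsim n$ disjoint segments of $\Gamma$ of length $n^{-2}$, so $\Gamma$ is not Ahlfors regular.

**Step 1. The operator $\mathcal F_e$ is bounded.** Let $p$ be a polynomial in $1/w$ with $\|p\|\le1$. On $\Gamma$ we have $p\circ\varphi_i^{-1}=\bar g$, where $g\in A(\Omega_i)$ and $\|g\|\le1$. For $z\in\Omega_e$, Cauchy's formula gives
$$
\mathcal F_ep(\infty)-\mathcal F_ep(z)=\frac1{2\pi i}\sum_{k\ge1}I_k(z),\qquad I_k(z)=\int_{\partial R_k}\frac{\overline{g(\zeta)}}{\zeta-z}\,d\zeta .
$$

We estimate $I_k$ in two ways. First, the conjugate of Cauchy's theorem and the convexity of $R_k$ give
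$$
|I_k(z)|=2\Big|\int_{\partial R_k}\bar g\,d\arg(\zeta-z)\Big|\le4\pi .
$$
Second, Green's formula gives $I_k=2i\iint_{R_k}\overline{g'}\,(\zeta-z)^{-1}dA$. Since $\overline{g'}$ is the horizontal derivative of $\bar g$, we can integrate by parts along horizontal segments. Each segment contributes $\lesssim1/\operatorname{dist}(z,R_k)$. Hence
$$
|I_k(z)|\lesssim4^{-k}/\operatorname{dist}(z,R_k),\qquad k\ge2 .
$$
To justify this computation, perform it on slightly smaller rectangles and pass to the limit.

For each $z$, all but at most one $k\ge2$ satisfy $\operatorname{dist}(z,R_k)\ge2^{-k}/8$. Thus $\sum_k|I_k(z)|\lesssim1$, and $\mathcal F_ep$ has bounded oscillation. Its mean with respect to harmonic measure at $\varphi_i(0)$ equals that of $\bar g$. Therefore $\|\mathcal F_ep\|\lesssim1$.

**Step 2. The operator $\mathcal F_i$ is unbounded.** Suppose that it is bounded. By (1.1) and the Hahn–Banach theorem, for every $z\in\overline{\Omega_i}$ there is a measure $\mu$ on $\mathbb T$ with
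$$
\frac{\varphi_e'(w)}{\varphi_e(w)-z}=\int\frac{d\mu(\xi)}{w-\xi}\quad(|w|>1),\qquad\|\mu\|\lesssim1.\tag{6.1}
$$
For large $n$ and $n/2\le k<n$, take
$$
z=\frac1{2n^2}+i\,2^{-n},\qquad\zeta_k=\frac1{2n^2}+\frac{3i}4\,2^{-k},\qquad w_k=\varphi_e^{-1}(\zeta_k).
$$
Then $\operatorname{dist}(\zeta_k,\Gamma)\asymp|\zeta_k-z|\asymp2^{-k}$. Koebe's theorem and (6.1) give
$$
1\lesssim\int\frac{|w_k|-1}{|w_k-\xi|}\,d|\mu|(\xi).\tag{6.2}
$$

The point $\zeta_k$ lies in the rectangular gap of length $(k+1)^{-2}$ between $R_{k+1}$ and $R_k$. Three sides of this gap belong to $\Gamma$. Let $J_k\subset\mathbb T$ be their preimage under $\varphi_e$. The arcs $J_k$ are pairwise disjoint, and they have length less than $\pi$ when $n$ is large.

The fourth side is at distance at least $1/(2n^2)$ from $\zeta_k$. Hence the harmonic measure of $\mathbb T\setminus J_k$ at $w_k$ is $\lesssim\exp(-c2^k/n^2)\lesssim n^{-2}$.

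If $\xi\notin J_k$, then $\mathbb T\setminus J_k$ contains an arc with endpoint $\xi$ and length $\min(1,|w_k-\xi|)$. The harmonic measure of this arc at $w_k$ is $\gtrsim(|w_k|-1)/|w_k-\xi|$. So the integrand in (6.2) is $O(n^{-2})$ off $J_k$. It is at most $1$ on $J_k$, and therefore
$$
1\lesssim|\mu|(J_k)+n^{-2}\|\mu\| .
$$
Summing over $k$ gives $n\lesssim\|\mu\|$, which contradicts (6.1). ∎
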